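\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}
\title{Sharp pointwise error bounds for POD methods\\ in terms of the singular values alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study proper orthogonal decomposition (POD) methods without difference quotients for linear evolution problems. For conservative problems, such as wave and transport equations, we prove that the error of the standard POD--Galerkin method is at most $6\sigma_{r+1}\sum_k\log(1+\sigma_k^2/\sigma_{r+1}^2)$ at every time of the sampling interval, where $\sigma_k$ are the POD singular values and $r$ is the number of modes. The bound involves no norm of the operator, mesh size, spectral gap or time derivative. It is attained up to a constant: the method can lose half an order with respect to the Kolmogorov widths, and it never loses more. We then show that giving the snapshots exponential weights in time removes this loss. Bounds are also obtained for dissipative problems, for fully discrete methods and for the dynamic mode decomposition. The proofs rest on the fact that the POD operator almost commutes with the generator of the dynamics.
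\end{abstract}

\section{Introduction}

In proper orthogonal decomposition (POD) methods, the number $r$ of modes is usually chosen by inspecting the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of the snapshots. Whether these numbers control the error of the method has been under discussion since the first convergence analysis~\cite{KV1}, where difference quotients (DQs) were added to the data set. By construction, $\gamma_r^2=\sum_{k>r}\sigma_k^2$ is only the time average of the squared projection error. Pointwise bounds in terms of the neglected singular values are known when the data set contains DQs~\cite{Koc,ES}, or second DQs for the wave equation~\cite{JS}, and examples with a forcing term show that they may fail otherwise~\cite{Koc}.

The bounds available without DQs contain further quantities, such as norms of the operator, of projections or of gradients of the modes~\cite{RP,CGS,Singler,IW}. Garc\'{\i}a-Archilla and Novo~\cite{GN} use smoothness in time instead. With $m$ square-integrable time derivatives, they bound pointwise projection errors by a multiple of $\gamma_r^{1-1/(2m)}$, and the error of a POD method for the heat equation by a multiple of $\gamma_r^{1-1/m}$. All this contrasts with balanced truncation, whose error is bounded by its singular values and nothing else~\cite{Glover}.

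Here we show that POD methods also have such a bound for linear conservative problems. We prove that
\begin{equation}\label{intro}
\max_{0\le t\le T}\|u(t)-u_r(t)\|\le 6\,\sigma_{r+1}\sum_k\log\Bigl(1+\frac{\sigma_k^2}{\sigma_{r+1}^2}\Bigr),
\end{equation}
where $u_r$ is the usual POD--Galerkin approximation, and that \eqref{intro} cannot be improved by more than a constant. We also prove that, if the snapshots are weighted by $\exp(-t/T)$, the error is at most an absolute constant times $\gamma_{\lfloor r/2\rfloor}$. The weighted method therefore attains any algebraic rate of the Kolmogorov widths. No smoothness is assumed. This matters for hyperbolic problems, whose solutions may be rough and whose widths may decay slowly~\cite{GU}.

These bounds do not follow from good approximation properties of the POD space. For $u'+Au=0$ with $A=\mathrm{diag}(0,K)$, the constant solution $(1,0)$ is within $\delta$ of the span of $(1,\delta)$. Yet its Galerkin approximation in that space decays like $\exp(-K\delta^2t/(1+\delta^2))$, and $K$ is arbitrary. POD spaces are special because they are spectral subspaces of an operator that satisfies a Lyapunov equation with $A$. We use this equation to bound the commutator of $A$ with a softened POD projection, independently of $A$.

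Several tools come from earlier work. The Lyapunov equation is classical in systems theory. Redmann and Pontes Duff~\cite{RD} use it to bound the error of Galerkin projections of stable systems by the neglected eigenvalues of the Gramian, with factors that depend on the system. Lemma~\ref{le:shift} combines a shifting argument, used by Avron et al.~\cite[Theorem~13]{Avron} for ridge leverage scores of Fourier signals, with the determinant identity familiar from online regression~\cite{APS}. The estimates for functions of matrices in Lemmas~\ref{le:cut} and~\ref{le:fourier} are standard devices~\cite{AP}. The example in Section~\ref{se:example} was suggested by the extremal polynomials of Steklov's problem~\cite{ADT}. To our knowledge, no bound like \eqref{intro} was known for a POD--Galerkin method.

Section~\ref{se:main} contains the main results and their application to fully discrete methods. Section~\ref{se:example} proves sharpness by means of an explicit example. The auxiliary results are proved in Section~\ref{se:abstract}, and the last section summarizes what is and is not settled.

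\section{Main results}\label{se:main}

Let $X$ be a real Hilbert space of finite dimension $J$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We consider
\begin{equation}\label{pb}
u'+Au=0,\qquad u(0)=u_0,
\end{equation}
where $A:X\to X$ is linear and $(Av,v)\ge0$ for all $v\in X$. The problem is called \emph{conservative} if $(Av,v)=0$ for all $v$. Typically $X$ is a finite element space. For convection--diffusion with a divergence-free field and the $L^2$ inner product, $(Av,v)=\nu\|\nabla v\|^2$. The case $\nu=0$ is conservative, and so are the wave and Maxwell equations, written as first-order systems with the energy inner product. No constant below depends on $J$.

We write $v\otimes v$ for the operator $w\mapsto(w,v)v$. For $T>0$, the discrete data set $u^0,\dots,u^M$ and the continuous data set (see~\cite{KV2}) give, respectively, the POD operators
\begin{align}
G&=\frac1{M+1}\sum_{n=0}^M u^n\otimes u^n,\label{Gd}\\
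G&=\frac1T\int_0^T u(t)\otimes u(t)\,\di t.\label{Gc}
\end{align}
For whichever POD operator is in use, $\sigma_1^2\ge\dots\ge\sigma_J^2\ge0$ are its eigenvalues and $\varphi^1,\dots,\varphi^J$ is an orthonormal basis of eigenvectors. We set $V_r=\mathrm{span}(\varphi^1,\dots,\varphi^r)$ and $\gamma_r^2=\sum_{k>r}\sigma_k^2$, and $P_r$ is the orthogonal projection onto $V_r$. For $\sigma>0$ we define
\begin{equation}\label{defs}
L(\sigma)=\sum_{k=1}^J\log\Bigl(1+\frac{\sigma_k^2}{\sigma^2}\Bigr),\qquad
\|v\|_\sigma^2=\sum_{k=1}^J\frac{(v,\varphi^k)^2}{\sigma_k^2+\sigma^2},\qquad
\ell=\|u_0\|_\sigma^2 .
\end{equation}
Throughout, $1\le r<J$, $\sigma_{r+1}>0$, $\sigma$ is any number with $\sigma\ge\sigma_{r+1}$, and $L=L(\sigma)$. We also write $L_r=L(\sigma_{r+1})$, and note that $L_r\ge2\log2>1$.

The quantity $L$ is of moderate size. If $\sigma_k\le K\exp(-ak)$ for all $k$, then $L(K\exp(-ar))\le c_ar^2$. If $\sigma_k\le Kk^{-p}$ with $p>1/2$, then
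\begin{equation}\label{Lalg}
L(Kr^{-p})\le r\int_0^\infty\log(1+x^{-2p})\,\di x=c_p\,r .
\end{equation}

We begin with projection errors. The following result applies to $u^n=u(n\Delta t)$, with $\Delta t=T/M$ and $S=\exp(-\Delta tA)$. This $S$ is orthogonal if the problem is conservative.

\begin{Theorem}\label{th:proj}
Let $u^{n+1}=Su^n$ with $\|S\|\le1$, and let $G$ be given by \eqref{Gd}. Then
$$
\|u^n-P_ru^n\|^2\le 2\,\frac{M+1}{n+1}\,\sigma^2L,\qquad n=0,\dots,M .
$$
If $S$ is orthogonal, then $\max_{n}\|u^n-P_ru^n\|\le2\sigma\sqrt L$. Likewise, for a conservative problem with $G$ given by \eqref{Gc}, $\max_{0\le t\le T}\|u(t)-P_ru(t)\|\le2\sigma\sqrt L$.
\end{Theorem}
\begin{proof}
Combine \eqref{cut1} with Lemma~\ref{le:shift}.
\end{proof}

Given a subspace $W\supseteq V_r$, the Galerkin approximation $u_r(t)\in W$ is defined by
\begin{equation}\label{rom}
(u_r'+Au_r,\varphi)=0,\qquad (u_r(0)-u_0,\varphi)=0,\qquad\forall\varphi\in W .
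\end{equation}
Unless otherwise stated $W=V_r$, which is the standard POD--Galerkin method. Our central result is the following.

\begin{Theorem}\label{th:main}
Let $G$ be given by \eqref{Gc} and let $W\supseteq V_r$. If the problem is conservative, then
\begin{equation}\label{main}
\max_{0\le t\le T}\|u(t)-u_r(t)\|\le\sigma\bigl(2L+4\sqrt L\bigr).
\end{equation}
In particular, the error is at most $6\sigma_{r+1}L_r$. In the general case, \eqref{main} holds with $L$ replaced by $\ell$, and
\begin{equation}\label{ellL}
\ell\le L+2T\sum_{k=1}^J\frac{\sigma_k^2}{\sigma_k^2+\sigma^2}\,(A\varphi^k,\varphi^k).
\end{equation}
\end{Theorem}
\begin{proof}
Integrating $(u\otimes u)'=-A(u\otimes u)-(u\otimes u)A^*$ over $[0,T]$ shows that the Lyapunov equation \eqref{lyap} holds with $E=u(T)\otimes u(T)$. Then \eqref{ellL} follows from \eqref{trace}, since $\|u(T)\|_\sigma^2\le L$ by Lemma~\ref{le:shift}.

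Let $\Phi$ be the operator in Lemma~\ref{le:cut}. Its range lies in $V_r$, so that $e=u_r-\Phi u\in W$, and
\begin{equation}\label{erreq}
(e'+Ae,\varphi)=-([A,\Phi]u,\varphi),\qquad\forall\varphi\in W,
\end{equation}
where $[A,\Phi]=A\Phi-\Phi A$. Taking $\varphi=e$, and using the Cauchy--Schwarz inequality, \eqref{Gc} and \eqref{comm}, we get
$$
\|e(t)\|-\|e(0)\|\le\int_0^T\|[A,\Phi]u\|\,\di t\le T\|[A,\Phi]G^{1/2}\|_F\le2\sigma\ell,
$$
where $\|\cdot\|_F$ is the Frobenius norm. The initial error $e(0)$ is the orthogonal projection of $(I-\Phi)u_0$ onto $W$, so $\|e(0)\|\le\sigma\sqrt{2\ell}$ by \eqref{cut1}. Finally, \eqref{cut1} and \eqref{twoell} give $\|(I-\Phi)u(t)\|\le2\sigma\sqrt\ell$. Adding the three bounds, $\|u(t)-u_r(t)\|\le\sigma(2\ell+4\sqrt\ell)$. In the conservative case $\ell\le L$ by \eqref{ellL}.
\end{proof}

The Galerkin bound exceeds the projection bound by a factor of order $\sqrt L$. The next result, proved in Section~\ref{se:example}, shows that this loss does occur. We denote by
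$$
d_m=\min_{\dim Y\le m}\ \max_{0\le t\le T}\mathrm{dist}(u(t),Y),\qquad m\ge0,
$$
the Kolmogorov widths of the trajectory. No approximation that takes values in a space of dimension $r$ has maximum error below $d_r$.

\begin{Theorem}\label{th:sharp}
For every $s>1$ there is $c_s>0$ with the following property. For every odd $r$ there is a conservative problem with $d_m\le(m+1)^{-s}$ for all $m$ such that, with $G$ given by \eqref{Gc},
$$
\|u(T)-u_r(T)\|\ge c_s\max\bigl(\sigma_{r+1}L_r,\ r^{1/2-s}\bigr).
$$
\end{Theorem}

The loss can be avoided without DQs, by changing the weights of the snapshots. For $T\le T_1\le\infty$, let
\begin{equation}\label{Gw}
G=\frac1T\int_0^{T_1}\exp(-t/T)\,u(t)\otimes u(t)\,\di t .
\end{equation}

\begin{Theorem}\label{th:weights}
Let $G$ be given by \eqref{Gw}, and assume $\exp(-T_1/T)\|u_0\|^2\le\sigma_{r+1}^2$, which is no restriction if $T_1=\infty$. Then, for an absolute constant $c$,
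\begin{equation}\label{weights}
\max_{0\le t\le T}\|u(t)-u_r(t)\|^2\le c\sum_{k=1}^J\min(\sigma_k^2,\sigma_{r+1}^2)\bigl(1+2T(A\varphi^k,\varphi^k)\bigr).
\end{equation}
In the conservative case the right-hand side is at most $2c\,\gamma_{\lfloor r/2\rfloor}^2$.
\end{Theorem}
\begin{proof}
Multiplying $u$ and $u_r$ by $\exp(-t/(2T))$ gives the solution and the Galerkin approximation for the operator $A+I/(2T)$. Theorem~\ref{th:small} applies to them, and bounds the left-hand side of \eqref{weights} by an absolute multiple of $\sigma^2\ell$, with $\sigma=\sigma_{r+1}$. The first term on the right of \eqref{trace} is now at most $1$, so that
$$
\sigma^2\ell\le\sigma^2+\sum_k\frac{\sigma^2\sigma_k^2}{\sigma_k^2+\sigma^2}\bigl(1+2T(A\varphi^k,\varphi^k)\bigr).
$$
This is at most twice the sum in \eqref{weights}. For the last assertion, let $m=\lfloor r/2\rfloor$. Then $r\sigma_{r+1}^2\le2(\sigma_{m+1}^2+\dots+\sigma_r^2)$, and hence $r\sigma_{r+1}^2+\gamma_r^2\le2\gamma_m^2$.
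\end{proof}

For convection--diffusion, the last factor in \eqref{weights} is $1+2\nu T\|\nabla\varphi^k\|^2$. Neither the convection field nor $1/\nu$ appears.

We now compare these bounds with the widths and with the quantity that governs the bounds for methods with DQs. For continuous data, the latter is
$$
\hat\gamma_m^2=\min_{\dim Y\le m}\frac1T\int_0^T\bigl(\mathrm{dist}(u,Y)^2+T^2\,\mathrm{dist}(u',Y)^2\bigr)\,\di t .
$$

\begin{corollary}\label{co:rates}
Let the problem be conservative and let $s>0$. All errors below are maxima over $[0,T]$, and $c_s$ depends only on $s$.
\begin{enumerate}
\item[(i)] Suppose that $d_m\le K(m+1)^{-s}$ for all $m$. With \eqref{Gc}, the projection error is at most $c_sKr^{-s}$ and the Galerkin error is at most $c_sKr^{1/2-s}$. With \eqref{Gw} and $T_1=\infty$, the Galerkin error is at most $c_sKr^{-s}$.
\item[(ii)] Suppose that $\hat\gamma_m\le K(m+1)^{-s}$ for all $m$. With \eqref{Gc}, which contains no DQs, the Galerkin error is at most $c_sKr^{-s-1/2}$.
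\end{enumerate}
\end{corollary}
\begin{proof}
Recall that $\gamma_m^2$ is the least mean squared distance from the data to a space of dimension $m$, and that $\sigma_k^2\le(2/k)\gamma_{\lfloor k/2\rfloor}^2$.

(i) With \eqref{Gc} we have $\gamma_m\le d_m$, so $\sigma_k\le K(k/2)^{-s-1/2}$. The first two bounds follow from \eqref{Lalg} and Theorems~\ref{th:proj} and~\ref{th:main}. With \eqref{Gw}, observe that the trajectory on $[jT,(j+1)T]$ is an isometric image of that on $[0,T]$. Approximate it by a space of dimension $m_j=\lfloor(m+1)/(2(j+1)^2)\rfloor$. Since $\sum_{j\ge0}m_j\le m$,
$$
\gamma_m^2\le\sum_{j\ge0}\exp(-j)\,d_{m_j}^2\le c_sK^2(m+1)^{-2s},
$$
and Theorem~\ref{th:weights} applies.

(ii) Let $Y$ attain $\hat\gamma_m$, and expand the component of $u$ orthogonal to $Y$ in the functions $\cos(j\pi t/T)$. The terms with $j\le m$ take values in a space of dimension at most $m+1$. By Parseval's identity, the remainder has root mean square at most $\hat\gamma_m/(\pi(m+1))$. Thus $\gamma_{2m+1}\le K(m+1)^{-s-1}/\pi$, and also $\gamma_0\le K$. Hence $\sigma_k\le c_sKk^{-s-3/2}$, and we conclude as in (i).
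\end{proof}

Thus, when $\hat\gamma_m$ decays algebraically, the method without DQs converges at least half an order faster than $\hat\gamma_r$.

\begin{remark}\label{re:forcing}
Theorem~\ref{th:main} also covers forcing terms that were not used to produce the snapshots. Consider a conservative problem $u'+Au=\sum_{i=1}^mg_i(t)b_i$. Compute a POD space for each of the unforced trajectories that start at $u_0,b_1,\dots,b_m$, and let $\varepsilon_0,\dots,\varepsilon_m$ be the corresponding bounds \eqref{main}. Let $W$ be the sum of these spaces. By Duhamel's formula, the Galerkin error in $W$ is at most $\varepsilon_0+\sum_i\varepsilon_i\|g_i\|_{L^1(0,T)}$, for all inputs $g_i$.

If the snapshots are instead taken from the forced trajectory, no bound in terms of the singular values alone is possible. Take $A(x,y)=K(y,-x)$ on $\mathbb R^2$, $T=2\pi$, $0<\delta<1$, and the forcing term for which $u=(1,\delta\cos t)$. The singular values do not depend on $K$, but for $r=1$ we have $u_r=(1+K\delta\sin t,0)$.
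\end{remark}

\subsection{Application to fully discrete methods}

Let $\Delta t=T/M$ and $1/2\le\theta\le1$, and let the snapshots be computed by the $\theta$-method
\begin{equation}\label{theta}
u^n-u^{n-1}+\Delta t\,Av^n=0,\qquad v^n=\theta u^n+(1-\theta)u^{n-1},\qquad u^0=u_0 .
\end{equation}
We take $G=M^{-1}\sum_{n=1}^Mv^n\otimes v^n$. For the implicit Euler method, this is the data set $u^1,\dots,u^M$. The approximations $u_r^n\in V_r$ are obtained by applying the same method to \eqref{rom}.

\begin{Theorem}\label{th:theta}
For every $M$,
$$
\max_{0\le n\le M}\|u^n-u_r^n\|\le\sigma\bigl(2\ell+4\sqrt\ell\bigr).
$$
Let the problem be conservative, $\theta=1/2$ and $\beta=2+\Delta t\|A\|/2$. If $M>\beta^2L$, then $\ell\le\beta^2L$.
\end{Theorem}
\begin{proof}
With $\delta^n=u^n-u^{n-1}$, \eqref{theta} gives
$$
u^n\otimes u^n-u^{n-1}\otimes u^{n-1}+(2\theta-1)\,\delta^n\otimes\delta^n=-\Delta t\bigl(A(v^n\otimes v^n)+(v^n\otimes v^n)A^*\bigr).
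$$
Summing over $n$, we obtain \eqref{lyap} with $E=u^M\otimes u^M+(2\theta-1)\sum_n\delta^n\otimes\delta^n$. Let $R=(G+\sigma^2I)^{-1}$. Multiplying the identity by $R$, taking traces and using \eqref{Rdiss}, we also get
$$
\|u^n\|_\sigma^2-\|u^{n-1}\|_\sigma^2\le M^{-1}(RERv^n,v^n).
$$
Hence $\|u^n\|_\sigma^2\le\ell+\tr(RERG)\le2\ell$, by \eqref{Rdiss} again.

Let $A_r=P_rA|_{V_r}$ and $B=I+\theta\Delta tA_r$. The error $e^n=u_r^n-\Phi u^n$ satisfies
$$
e^n=B^{-1}\bigl(I-(1-\theta)\Delta tA_r\bigr)e^{n-1}-\Delta t\,B^{-1}P_r[A,\Phi]v^n .
$$
Since $\theta\ge1/2$, both $B^{-1}$ and the operator acting on $e^{n-1}$ are contractions. Thus $\|e^n\|\le\|e^0\|+T\|[A,\Phi]G^{1/2}\|_F$, and the first assertion follows as in Theorem~\ref{th:main}.

Now let $A^*=-A$ and $\theta=1/2$. Then $v^{n+1}=Sv^n$ with $S$ orthogonal, so Lemma~\ref{le:shift} gives $\|v^1\|_\sigma^2\le L$. Set $s_k=(\sigma_k^2+\sigma^2)^{1/2}$. In the POD basis, the entries of $R^{1/2}AR^{-1/2}-A$ are $[A,G]_{jk}/(s_j(s_j+s_k))$. Since $T[A,G]=u_0\otimes u_0-E$, identity \eqref{trace} gives
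$$
\|R^{1/2}AR^{-1/2}\|\le\|A\|+\|R^{1/2}[A,G]R^{1/2}\|_F\le\|A\|+2\ell/T .
$$
From $u_0=v^1+(\Delta t/2)Av^1$ we deduce
\begin{equation}\label{boot}
\sqrt\ell\le\sqrt L\,\bigl(\beta-1+\ell/M\bigr).
\end{equation}
This remains true for every larger $\sigma$. As $\sigma$ grows, $\ell$ and $L$ decrease continuously to zero. If $\ell\ge M$, we could increase $\sigma$ until $\ell=M$, and \eqref{boot} would contradict $M>\beta^2L$. Hence $\ell<M$, and \eqref{boot} gives $\ell\le\beta^2L$.
\end{proof}

No condition on $\Delta t$ is needed if one projects the one-step operator rather than $A$. With $u^{n+1}=Su^n$ and the data set \eqref{Gd}, let
\begin{equation}\label{dmd}
u_r^n=P_rSu_r^{n-1},\qquad u_r^0=P_ru^0 .
\end{equation}
This is the dynamic mode decomposition~\cite{Schmid} of rank $r$, computed from the pairs $(u^n,u^{n+1})$, $0\le n\le M$.

\begin{Theorem}\label{th:dmd}
If $S$ is orthogonal, then, for every $M$, method \eqref{dmd} satisfies
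$$
\max_{0\le n\le M}\|u^n-u_r^n\|\le\sigma\bigl(2L+4\sqrt L\bigr).
$$
\end{Theorem}
\begin{proof}
Let $N=M+1$ and $G^-=N^{-1}\sum_{n=1}^Mu^n\otimes u^n$. Then
$$
G=G^-+N^{-1}u^0\otimes u^0,\qquad G^+:=SGS^*=G^-+N^{-1}u^{M+1}\otimes u^{M+1}.
$$
Let $\Phi^\pm$ be obtained from $G^\pm$ as $\Phi$ is from $G$. Then $S\Phi=\Phi^+S$, and $e^n=u_r^n-\Phi u^n$ satisfies $e^n=P_rSe^{n-1}+P_r(\Phi^+-\Phi)u^n$. Therefore
$$
\|e^n\|-\|e^0\|\le N\|(\Phi^+-\Phi)(G^-)^{1/2}\|_F\le\sigma\bigl(\|u^M\|_\sigma^2+\|u^0\|_\sigma^2\bigr),
$$
where Lemma~\ref{le:rank1} has been applied to $\Phi^+-\Phi^-$ and to $\Phi-\Phi^-$. By Lemma~\ref{le:shift}, each of the last two squared norms is at most $L$, and $\|u^n\|_\sigma^2\le2L$. We conclude with \eqref{cut1}.
\end{proof}

\section{An example with the wave equation}\label{se:example}

In this section we prove Theorem~\ref{th:sharp}. Let $r=2n-1$, $\kappa=n^{-1/2}$ and $T=2\pi$. The constants implied by $\lesssim$ and $\asymp$ depend only on $s$.

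Consider a string on $(0,\pi)$ with the boundary conditions $y(0)=0$ and $y(\pi)+\kappa y'(\pi)=0$. Its eigenfunctions are $\sin\omega_jx$, $j\ge1$, where $j-1/2<\omega_j<j$ and
$$
\sin\pi\omega_j=-\kappa\omega_jc_j,\qquad c_j:=\cos\pi\omega_j,\qquad c_j^2=(1+\kappa^2\omega_j^2)^{-1}.
$$
Orthogonality and an integration by parts give, with $\nu_j=(\pi+\kappa c_j^2)/2$,
\begin{equation}\label{gram}
\int_0^\pi\sin\omega_jx\,\sin\omega_kx\,\di x=\nu_j\delta_{jk},\qquad
\int_0^\pi\cos\omega_jx\,\cos\omega_kx\,\di x=\nu_j\delta_{jk}-\kappa c_jc_k .
\end{equation}
The eigenfunctions are also an orthogonal basis for the energy inner product $\int_0^\pi y'z'\,\di x+y(\pi)z(\pi)/\kappa$. In this inner product, $\sin\omega_jx$ has squared norm $\omega_j^2\nu_j$. The function $y=x$ has squared norm $\pi(\pi+\kappa)/\kappa$, and its product with $\sin\omega_jx$ is $-(\pi+\kappa)\omega_jc_j$. Parseval's identity then yields
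\begin{equation}\label{mu}
\sum_{j\ge1}\mu_j=\frac\pi{\pi+\kappa},\qquad\text{where}\quad\mu_j=\frac{\kappa c_j^2}{\nu_j}\asymp\frac{\sqrt n}{n+j^2}.
\end{equation}

We take the wave equation restricted to the first $n$ modes, in energy coordinates. That is, $X=\mathbb R^n\times\mathbb R^n$ and $A(x,y)=(\Omega y,-\Omega x)$, with $\Omega=\mathrm{diag}(\omega_1,\dots,\omega_n)$. Consider the solution $u=(x,y)$ with
$$
x_j=\alpha_j\cos\omega_j(t-\pi),\qquad y_j=\alpha_j\sin\omega_j(t-\pi).
$$
By \eqref{gram} and parity, $G$ is block diagonal:
$$
G=(\Lambda-g\otimes g)\oplus\Lambda,\qquad\Lambda=\mathrm{diag}(\Lambda_j),\quad\Lambda_j=\frac{\alpha_j^2\nu_j}\pi,\quad g_j=\sqrt{\frac\kappa\pi}\,\alpha_jc_j .
$$
Notice that $g_j^2=\Lambda_j\mu_j$. We choose the amplitudes $\alpha_j>0$ so that
$$
\Lambda_j=\epsilon\,(1+1/\eta_j),\qquad\eta_j=\eta\,(j/n)^{2s+1},\qquad\epsilon=n^{-2s-1},
$$
where $\eta>0$ is determined by the condition $\sum_{j\le n}\mu_j(1+\eta_j)=1$. By \eqref{mu}, this condition reads
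$$
\eta\sum_{j\le n}\mu_j(j/n)^{2s+1}=\frac\kappa{\pi+\kappa}+\sum_{j>n}\mu_j .
$$
The sum on the left and the right-hand side are both $\asymp n^{-1/2}$, so $\eta\asymp1$.

Let $\xi=(\Lambda-\epsilon I)^{-1}g$. The choice of $\eta$ means that $(g,\xi)=1$, so $(\xi,0)$ is an eigenvector of $G$ with eigenvalue $\epsilon$. By interlacing, all other eigenvalues are at least $\min_j\Lambda_j>\epsilon$. Hence $\sigma_{r+1}^2=\epsilon$, and $V_r$ is the orthogonal complement of $(\xi,0)$. Since $G\le\Lambda\oplus\Lambda$ and $\alpha_j^2\lesssim j^{-2s-1}$, we also have
\begin{equation}\label{exL}
L_r\le2\sum_{j\le n}\log(2+1/\eta_j)\lesssim n,\qquad d_{2m}^2\le\sum_{m<j\le n}\alpha_j^2\lesssim(m+1)^{-2s}.
\end{equation}

The reduced model has a spurious conserved quantity. The vector $z=(0,\Omega^{-1}\xi)$ lies in $V_r$, and $Az=(\xi,0)$ is orthogonal to $V_r$. Thus $(u_r,z)'=(u_r,Az)=0$, and $(u_r(T),z)=(u_0,z)$. For the exact solution, on the other hand,
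$$
(u(T),z)=-(u_0,z)=-\kappa\sum_{j\le n}\alpha_jc_j\xi_j=-\sqrt{\pi\kappa}.
$$
Moreover, since $s>1$,
$$
\|z\|^2=\frac1\epsilon\sum_{j\le n}\frac{\mu_j\eta_j(1+\eta_j)}{\omega_j^2}
\lesssim\frac{\sqrt n}\epsilon\sum_{j\le n}j^{-4}\Bigl(\frac jn\Bigr)^{2s+1}\lesssim\frac{n^{-5/2}}\epsilon .
$$
It follows that
$$
\|u(T)-u_r(T)\|\ge\frac{2\sqrt{\pi\kappa}}{\|z\|}\gtrsim n\sqrt\epsilon=n\sigma_{r+1}=n^{1/2-s}.
$$
In view of \eqref{exL}, multiplying $u$ by a constant that depends only on $s$ completes the proof of Theorem~\ref{th:sharp}.\qed

\section{Abstract results}\label{se:abstract}

In this section $G$ is a symmetric positive semidefinite operator, and we keep the notation of Section~\ref{se:main}. Inequalities between symmetric operators refer to their quadratic forms, and $B_{jk}=(B\varphi^k,\varphi^j)$. We set
$$
R=(G+\sigma^2I)^{-1},\qquad Q=\sigma^2R,\qquad H=A+A^*\ge0 .
$$
Then $\|v\|_\sigma^2=(Rv,v)$, $GR=I-Q$ and $RGR\le R$. The eigenvalues of $Q$ are $q_k=\sigma^2/(\sigma_k^2+\sigma^2)\in(0,1]$, and $q_k\ge1/2$ for $k>r$.

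\begin{lemma}\label{le:cut}
Let $\chi(q)=\max(1-2q,0)$ and $\Phi=\chi(Q)$. The range of $\Phi$ lies in $V_r$, and
\begin{equation}\label{cut1}
\|v-P_rv\|\le\|v-\Phi v\|\le\sqrt2\,\sigma\|v\|_\sigma,\qquad v\in X .
\end{equation}
If $Q_1$, $Q_2$, $D$ are symmetric and $D$ commutes with $Q_2$, then for every operator $B$
\begin{equation}\label{cut2}
\|(\chi(Q_1)B-B\chi(Q_2))D\|_F\le2\|(Q_1B-BQ_2)D\|_F .
\end{equation}
\end{lemma}
\begin{proof}
The first assertions hold because $\chi(q_k)=0$ for $k>r$ and $(1-\chi(q))^2\le2q$ for $q\ge0$. For \eqref{cut2}, use an eigenbasis of $Q_1$ for the rows and a common eigenbasis of $Q_2$ and $D$ for the columns. Each entry on the left is the corresponding entry on the right times a divided difference of $\chi$, which has modulus at most $2$.
\end{proof}

\subsection{Shift invariance}

\begin{lemma}\label{le:shift}
If $u^{n+1}=Su^n$ with $\|S\|\le1$ and $G$ is given by \eqref{Gd}, then $\|u^n\|_\sigma^2\le L(M+1)/(n+1)$. If $S$ is orthogonal, then $\|u^n\|_\sigma^2\le2L$ for $0\le n\le M$, and $\|u^0\|_\sigma^2\le L$.

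If $u$ solves \eqref{pb} and $G$ is given by \eqref{Gc}, then $\|u(t)\|_\sigma^2\le LT/t$ for $0<t\le T$. In the conservative case, $\|u(t)\|_\sigma^2\le2L$ on $[0,T]$.
\end{lemma}
\begin{proof}
Let $N=M+1$, $\Sigma_n=\sigma^2I+N^{-1}\sum_{j=0}^nu^j\otimes u^j$ and $h_n=(\Sigma_n^{-1}u^n,u^n)$. Then $h_n$ is the least number $h$ such that $u^n\otimes u^n\le h\Sigma_n$. Since $SS^*\le I$, we have $S\Sigma_nS^*\le\Sigma_{n+1}$, and so
$$
u^{n+1}\otimes u^{n+1}\le h_nS\Sigma_nS^*\le h_n\Sigma_{n+1}.
$$
Thus $h_{n+1}\le h_n$. Also $\det\Sigma_{j-1}=(1-h_j/N)\det\Sigma_j$, where $\Sigma_{-1}=\sigma^2I$. Consequently
$$
\frac{n+1}N\,h_n\le\sum_{j=0}^n\frac{h_j}N\le-\sum_{j=0}^n\log\Bigl(1-\frac{h_j}N\Bigr)=\log\det(\Sigma_n/\sigma^2)\le L .
$$
As $\Sigma_n\le G+\sigma^2I$, we have $\|u^n\|_\sigma^2\le h_n$, and the first bound follows. If $S$ is orthogonal, this bound also applies to the snapshots in reverse order, which gives $\|u^n\|_\sigma^2\le LN/\max(n+1,N-n)$.

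In the continuous case, let $\Sigma(t)=\sigma^2I+T^{-1}\int_0^tu\otimes u$ and $h(t)=(\Sigma(t)^{-1}u(t),u(t))$. The same argument, with $S=\exp(-(t-t')A)$, shows that $h(t)\le h(t')$ for $t'<t$. Since $(\log\det\Sigma)'=h/T$, we get $t\,h(t)\le\int_0^th\le TL$. In the conservative case we may again reverse time.
\end{proof}

\subsection{Commutator estimates}

\begin{lemma}\label{le:lyap}
Suppose that, for some symmetric $E\ge0$,
\begin{equation}\label{lyap}
T(AG+GA^*)=u_0\otimes u_0-E .
\end{equation}
Let $Z_1=(\sigma^2/T)\,Ru_0\otimes Ru_0$ and $Z_2=(\sigma^2/T)\,RER$. Then
\begin{gather}
\ell=\tr(RE)+T\tr((I-Q)H),\label{trace}\\
[A,Q]=-Z_1+Z_2+(I-Q)HQ,\label{AQ}\\
T\|[A,\Phi]G^{1/2}\|_F\le2\sigma\ell,\label{comm}\\
T(RA+A^*R)\ge-RER,\qquad\tr(RERG)\le\tr(RE)\le\ell .\label{Rdiss}
\end{gather}
Moreover, if $u$ solves \eqref{pb} and $T^{-1}\int_0^tu\otimes u\le G$, then
\begin{equation}\label{twoell}
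\|u(t)\|_\sigma^2\le2\ell .
\end{equation}
\end{lemma}
\begin{proof}
Multiplying \eqref{lyap} by $R$ and taking traces gives \eqref{trace}. Identity \eqref{AQ} follows from $[A,R]=-R[A,G]R$ and $[A,G]=(AG+GA^*)-GH$.

To prove \eqref{comm}, define
$$
Y_1=R^{1/2}(u_0\otimes u_0)R^{1/2},\quad Y_2=R^{1/2}ER^{1/2},\quad Y_3=T(I-Q)^{1/2}H(I-Q)^{1/2}.
$$
These operators are positive semidefinite, and by \eqref{trace} their traces add up to $2\ell$. Since $\sigma R^{1/2}=Q^{1/2}$ and $R^{1/2}G^{1/2}=(I-Q)^{1/2}$, identity \eqref{AQ} gives
$$
T[A,Q]G^{1/2}=\sigma\,Q^{1/2}(Y_2-Y_1)(I-Q)^{1/2}+\sigma\,(I-Q)^{1/2}Y_3Q^{1/2}.
$$
For $Y\ge0$ we have $Y_{jk}^2\le Y_{jj}Y_{kk}$, and therefore
$$
\|Q^{1/2}Y(I-Q)^{1/2}\|_F^2\le\tr(QY)\tr((I-Q)Y)\le\tfrac14(\tr Y)^2 .
$$
The same bound holds for the adjoint. Thus $T\|[A,Q]G^{1/2}\|_F\le\sigma\ell$, and \eqref{comm} follows from \eqref{cut2} with $Q_1=Q_2=Q$, $B=A$ and $D=G^{1/2}$.

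Next, $RA+A^*R=R(AG+GA^*+\sigma^2H)R$, which gives the first inequality in \eqref{Rdiss}. The others follow from $RGR\le R$ and \eqref{trace}. Finally,
$$
\frac{\di}{\di t}\|u\|_\sigma^2=-((RA+A^*R)u,u)\le\frac1T(RERu,u),
$$
and integration gives $\|u(t)\|_\sigma^2\le\ell+\tr(RERG)\le2\ell$.
\end{proof}

The next lemma plays the role of \eqref{comm} for method \eqref{dmd}.

\begin{lemma}\label{le:rank1}
Let $G=G^-+N^{-1}b\otimes b$ with $G^-\ge0$ and $N>0$. Let $Q^-=\sigma^2(G^-+\sigma^2I)^{-1}$ and $\Phi^-=\chi(Q^-)$. Then
$$
N\|(\Phi-\Phi^-)(G^-)^{1/2}\|_F\le\sigma(Rb,b).
$$
\end{lemma}
\begin{proof}
Let $y=Rb$ and $h=(b,y)/N$, so that $h<1$. By the Sherman--Morrison formula, $Q^--Q=\sigma^2\,y\otimes y/(N(1-h))$. Also,
$$
2\sigma\|y\|\,\|(G^-)^{1/2}y\|\le((G^-+\sigma^2I)y,y)=Nh(1-h).
$$
Hence $\|(Q-Q^-)(G^-)^{1/2}\|_F\le\sigma h/2$. Now apply \eqref{cut2} with $B=I$.
\end{proof}

\subsection{The case of a small final state}

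If $E$ is small, the reduced trajectory is itself controlled by $G$. This allows us to estimate the commutator against the error, rather than in norm.

For a smooth function $h$, let $h[q,q']$ denote its divided difference, with $h[q,q]=h'(q)$. For an operator $Z$, let $h^{[1]}\circ Z$ be the operator with entries $h[q_j,q_k]Z_{jk}$. Comparing entries shows that
\begin{equation}\label{dd}
[A,h(Q)]=h^{[1]}\circ[A,Q].
\end{equation}

\begin{lemma}\label{le:fourier}
Let $h\in C^\infty(\mathbb R)$ and $Z\ge0$. Let $v,w:[0,T]\to X$ be continuous, with $\int_0^Tv\otimes v\le TG$ and $\int_0^Tw\otimes w\le9TG$. Then, for a constant $c_h$ that depends only on $h$,
$$
\int_0^T\bigl|((h^{[1]}\circ Z)v,w)\bigr|\,\di t\le c_hT\tr(ZG).
$$
\end{lemma}
\begin{proof}
All $q_k$ lie in $[0,1]$, so we may assume that $h$ has compact support. Then $h'(q)=\int_{\mathbb R}g(\xi)\exp(i\xi q)\,\di\xi$ with $g$ integrable. Since $h[q,q']=\int_0^1h'(\tau q+(1-\tau)q')\,\di\tau$, in the complexification of $X$ we have
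$$
h^{[1]}\circ Z=\int_{\mathbb R}\int_0^1g(\xi)\,U_1ZU_2\,\di\tau\,\di\xi,
$$
where $U_1=\exp(i\tau\xi Q)$ and $U_2=\exp(i(1-\tau)\xi Q)$. These operators are unitary and commute with $G$. Therefore
$$
\int_0^T\|Z^{1/2}U_2v\|^2\,\di t\le T\tr(ZG),\qquad\int_0^T\|Z^{1/2}U_1^*w\|^2\,\di t\le9T\tr(ZG).
$$
The Cauchy--Schwarz inequality gives the result with $c_h=3\|g\|_{L^1}$.
\end{proof}

\begin{Theorem}\label{th:small}
Let $u$ solve \eqref{pb}, and let $G=T^{-1}\int_0^{T_1}u\otimes u\,\di t$ with $T\le T_1\le\infty$. If $T_1=\infty$, assume that $u$ decays exponentially and set $u(T_1)=0$. Let $\sigma=\sigma_{r+1}$, and assume $\|u(T_1)\|\le\sigma$. Then, for an absolute constant $c$, the Galerkin approximation in $V_r$ satisfies
$$
\max_{0\le t\le T}\|u(t)-u_r(t)\|^2\le c\,\sigma^2\ell .
$$
\end{Theorem}
\begin{proof}
Equation \eqref{lyap} holds with $E=u(T_1)\otimes u(T_1)\le\sigma^2I$. We first bound the reduced trajectory. Let $A_r=P_rA|_{V_r}$, $y\in V_r$ and $\zeta(t)=\exp(-tA_r^*)y$. Then $(u_0,\zeta(t))=(u_r(t),y)$. Since $\zeta\in V_r$, we have $G\zeta\in V_r$ and $(E\zeta,\zeta)\le(G\zeta,\zeta)$. Hence, by \eqref{lyap},
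$$
T\frac{\di}{\di t}(G\zeta,\zeta)=-(u_0,\zeta)^2+(E\zeta,\zeta)\le-(u_r,y)^2+(G\zeta,\zeta).
$$
Multiplying by $\exp(-t/T)$ and integrating gives $\int_0^T(u_r,y)^2\,\di t\le\exp(1)\,T(Gy,y)$. As $P_rGP_r\le G$, this holds for all $y\in X$.

Fix $\psi\in C^\infty(\mathbb R)$ with $0\le\psi\le1$, $\psi(q)=1$ for $q\le1/4$ and $\psi(q)=0$ for $q\ge1/2$. Let $\Psi=\psi(Q)$, whose range lies in $V_r$, and let $e=u_r-\Psi u$. Since $\Psi G\Psi\le G$ and $(1+\exp(1/2))^2<9$,
\begin{equation}\label{grams}
\int_0^Tu\otimes u\,\di t\le TG,\qquad\int_0^Te\otimes e\,\di t\le9TG .
\end{equation}
Equation \eqref{erreq} holds with $\Psi$ in place of $\Phi$, so that
\begin{equation}\label{energy}
\frac{\di}{\di t}\|e\|^2+(He,e)=-2([A,\Psi]u,e).
\end{equation}

We now decompose the commutator. Let $Z_3=QHQ$, so that \eqref{AQ} reads $[A,Q]=-Z_1+Z_2-Z_3+HQ$. The function $\rho(q)=(1-\psi(q))/q$ is smooth, and $\psi[q_j,q_k]=-\rho(q_k)-q_j\rho[q_j,q_k]$. Thus $\psi^{[1]}\circ(HQ)=-H(I-\Psi)-\rho^{[1]}\circ Z_3$, and \eqref{dd} gives
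\begin{equation}\label{split}
[A,\Psi]=-H(I-\Psi)-\psi^{[1]}\circ(Z_1-Z_2+Z_3)-\rho^{[1]}\circ Z_3 .
\end{equation}

Each $Z_i$ is positive semidefinite and satisfies $T\tr(Z_iG)\le\sigma^2\ell$. For $i=1,2$ this follows from $RGR\le R$ and \eqref{Rdiss}. For $i=3$ it follows from $Q^2G\le QG=\sigma^2(I-Q)$ and \eqref{trace}. By \eqref{grams} and Lemma~\ref{le:fourier}, the last two terms of \eqref{split} contribute at most an absolute multiple of $\sigma^2\ell$ to the integral of \eqref{energy} over any interval $[0,t]$ with $t\le T$.

For the first term of \eqref{split}, let $w=(I-\Psi)u$. We have $2(Hw,e)\le(He,e)+(Hw,w)$, and $(He,e)$ is absorbed by the left-hand side of \eqref{energy}. Since $(I-\Psi)^2\le4Q$,
$$
\int_0^T(Hw,w)\,\di t\le4T\tr(HQG)=4\sigma^2T\tr((I-Q)H)\le4\sigma^2\ell .
$$
Finally, $\|e(0)\|^2\le\|w(0)\|^2\le4\sigma^2\ell$, and $\|w(t)\|^2\le8\sigma^2\ell$ by \eqref{twoell}. Since $u-u_r=w-e$, the proof is complete.
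\end{proof}

\section{Summary and conclusions}

For linear conservative problems, the singular values of the snapshots alone control the pointwise error of the standard POD--Galerkin method (Theorem~\ref{th:main}), and the bound is sharp (Theorem~\ref{th:sharp}). Relative to algebraically decaying Kolmogorov widths, the POD projection loses nothing, the Galerkin method loses at most half an order, and exponential weights recover that half order (Corollary~\ref{co:rates}). In this class of problems, therefore, neither DQs nor smoothness in time are needed to reach the best possible rate. For dissipative problems, the only further quantities in the bounds are the dissipation rates $(A\varphi^k,\varphi^k)$ of the modes. Fully discrete counterparts of Theorem~\ref{th:main} are given in Theorems~\ref{th:theta} and~\ref{th:dmd}.

Theorem~\ref{th:weights} has been proved only for continuous data sets, and the loss of half an order has been exhibited only for $s>1$. Our arguments use linearity and invariance under time shifts in an essential way. For snapshots of forced problems, Remark~\ref{re:forcing} shows that some further information is necessary, such as the smoothness used in~\cite{GN}. Nonlinear problems have not been treated.

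\end{document}
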